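\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathbb D}}
\newcommand\U{{\mathcal U}}
\newcommand\K{{\mathcal K}}
\newcommand\f{\varphi}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\newcommand\id{{\mathbf 1}}
\newcommand\bd{{\mathbf d}}
\newcommand\ix{\operatorname{i}_X}
\newcommand\cl[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Brieskorn decomposition]
{Sharp bounds for the decomposition in the Brieskorn lattice and the
poles of Pfaffian Picard--Fuchs systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

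\begin{abstract}
For polynomials with a nondegenerate homogeneous principal part we
find, up to a polynomial factor, the norm of the decomposition of forms
of degree $k$ in the Petrov (Brieskorn) module. It grows like
$\gamma^k$, where $\gamma$ is determined by the farthest tangent
hyperplane of the level hypersurfaces. We also replace Yakovenko's
factorial bound by an explicit exponential one, with the optimal power
of the division modulus. The Pfaffian Picard--Fuchs system has
logarithmic poles, as he conjectured, but in general no rational gauge
makes it logarithmic with bounded residues.
\end{abstract}

\maketitle

\section{Introduction}

How large are the coefficients that express the Abelian integral of a
polynomial form of high degree through finitely many basic integrals?
The question comes from the infinitesimal Hilbert problem. There the
zeros of integrals are counted by means of Picard--Fuchs equations,
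whose size is governed by these coefficients.

Let $F=f+h$ be a polynomial in $n$ variables whose principal part $f$,
of degree $r$, has an isolated critical point. The coefficients of $h$
are parameters. Denote by $N_k$ the norm of the operator that assigns
to a form of degree $\le k$ its coordinates in the Petrov module of
$F$ (see \S\ref{sec:petrov}). For homogeneous $f$, Yakovenko
\cite[Theorem~1]{Y} proved that
\begin{equation}\label{old}
  N_k\le k!\,r^{k(n+3)}M^k,
\end{equation}
where $M$ is the \emph{division modulus} of $f$. He used this to derive
a Pfaffian Picard--Fuchs system with coefficients bounded by an
unspecified power of $M$. He conjectured that its poles are
logarithmic, and asked whether some rational gauge makes the system
logarithmic with bounded residues. Uniform bounds for the number of
zeros were later obtained without settling this question, first doubly
exponential \cite{BNY} and recently polynomial \cite{DLS}. We know of
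no improvement of \eqref{old} itself.

In \S\ref{sec:exp} we prove that
\[
  N_k\le r^2k\Bigl(\tbinom{r+n-1}{n}M+2\Bigr)^{\max(0,\,k-n-r+2)}.
\]
The power of $M$ is optimal for every $k$, and the binomial coefficient
is optimal up to the factor $1+(n-1)/r$.

For an individual $f$, however, $M$ may greatly exceed the true rate of
growth. Our main result, proved in \S\ref{sec:rate}, finds this rate
for every $f$ of degree $r\ge3$:
\[
  T^{-b}\gamma^k\le N_k\le T^b\gamma^k,\qquad T=k+\|f\|+M,\quad b=b(n,r).
\]
Here $\gamma$ is the larger of $1$ and the greatest distance from the
origin to a hyperplane tangent to $\{F=t\}$, as $t$ and the
coefficients of $h$ run over the unit disk. For quasihomogeneous $f$
with arbitrary weights, the rate is the radius of the smallest polydisk
that carries the homology of these hypersurfaces.

In \S\ref{sec:pf} we find the optimal power of $M$ for the
Picard--Fuchs system, prove the conjecture, and answer the question on
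residues in the negative. The last section contains examples and says
what remains open.

\section{The Petrov module and the decomposition problem}\label{sec:petrov}

\subsection{Weights, norms, parameters}
We keep the conventions of \cite{Y}. Let $n\ge2$. The variables $x_j$
and the differentials $dx_j$ have rational weights $w_j>0$ with
$\sum w_j=n$. The \emph{symmetric} case is $w_j\equiv1$. We write
$X=\sum w_jx_j\partial_j$ and $dx=dx_1\land\dots\land dx_n$. The norm
$\|\cdot\|$ of a polynomial, form, vector or matrix is the sum of the
moduli of all its coefficients, parameters being counted as variables.
This norm is submultiplicative.

Let $f$ be quasihomogeneous of degree $r$ and \emph{nondegenerate},
that is, with an isolated critical point at the origin. Fix any
monomial basis $\f_1,\dots,\f_l$ of $\C[x]/(\partial_1f,\dots,
\partial_nf)$. Put $\mu_i=\f_i\,dx$ and
$\omega_i=\ix\mu_i/\deg\mu_i$, so that $d\omega_i=\mu_i$. The division
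modulus $M=M(f)\ge1$ is the least constant such that each polynomial
$u$ can be written as
\begin{equation}\label{division}
  u=\sum c_i\f_i+a\cdot\nabla f,\qquad \sum|c_i|+\|a\|\le M\|u\|,
\end{equation}
with $c_i\in\C$ and a polynomial vector $a=(a_1,\dots,a_n)$. If $u$ is
quasihomogeneous, we may keep only the terms of its degree.

Let $f_1=1,f_2,\dots,f_m$ be all the monomials of degree $<r$. They
include $x_1,\dots,x_n$. Put
\[
  F=f+h,\qquad h=\sum_{s=1}^m\la_sf_s,\qquad \deg\la_s=r-\deg f_s .
\]

\subsection{The decomposition and its norm}
Let $\Lambda^j$ denote the $j$-forms in $x$ with coefficients in
$\C[x,\la]$. The Petrov module
$\boldsymbol P=\Lambda^{n-1}/(dF\land\Lambda^{n-2}+d\Lambda^{n-2})$ is
a module over $\C[t,\la]$, where $t$ acts as multiplication by $F$ and
$\deg t=r$. The differential identifies it, as a vector space, with the
Brieskorn lattice $\Lambda^n/dF\land d\Lambda^{n-2}$. Each
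$\omega\in\Lambda^{n-1}$ has a decomposition
\begin{equation}\label{dec}
  \omega=\sum_{i=1}^l p_i(F,\la)\,\omega_i+dF\land\xi+d\xi',\qquad
  p_i\in\C[t,\la],\quad \deg p_i\le\deg\omega-\deg\omega_i ,
\end{equation}
see \cite{Ga,BD,Y}. The recursion of \S\ref{sec:exp} proves this again.

For $z=(t,\la)$ let $V_z=\{x: F(x,\la)=t\}$. The smooth $V_z$ form a
locally trivial bundle whose fiber is the Milnor fiber of $f$, so
$H_{n-1}(V_z,\Z)\simeq\Z^l$ \cite{AGV}. Polynomial forms span
$H^{n-1}(V_z,\C)$ \cite{Gro}, hence by \eqref{dec} the $\omega_i$ are a
basis of it. Thus their period matrix $\Pi(z)$ over an integer basis of
cycles is invertible, and the $p_i$ are unique.

For $k\ge n$ we define $N_k\ge1$ as the best constant in the inequality
\[
  \sum_i\|p_i\|\le N_k\|\omega\|,\qquad \deg\omega\le k .
\]
By $\C[\la]$-linearity it suffices to test monomial forms that do not
involve $\la$.

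\subsection{Earlier work}
There are two known ways to obtain \eqref{dec}. The algebraic one
combines division by $df$ with the Euler identity; see \cite{NY,Y,Mo}.
In \cite{Y} the key step is attributed to Fran\c coise. We follow this
way in \S\ref{sec:exp}, retaining a factor $1/k$ which is lost in the
estimates of \cite{Y}.

The analytic way, due to Gavrilov \cite{Ga} (see also Novikov
\cite{No}), finds the $p_i$ from periods by Cramer's rule. For $n=2$,
Glutsyuk \cite{Gl} gave explicit bounds for a bidisk containing the
topology of level curves, for the lengths of cycles and for the period
determinant. Our upper bound in \S\ref{sec:rate} uses the same three
ingredients. The lower bound comes from the monodromy of periods at
infinity.

\section{An exponential bound}\label{sec:exp}

\subsection{The Euler identity}
For $u\in\C[x,\la]$ let $\cl u\in\boldsymbol P$ be the class of any
primitive of $u\,dx$. Put
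\[
  \tilde h=rF-XF=\sum(r-\deg f_s)\la_sf_s .
\]

\begin{Lem}\label{lem:euler}
Let $a_j\in\C[x]$ be quasihomogeneous of degree $k-n-r+w_j$. Then
\begin{equation}\label{euler}
  \cl{a\cdot\nabla f}=-\cl{a\cdot\nabla h}
  +\frac1k\bigl(rt\,\cl{\dv a}-\cl{\tilde h\dv a}\bigr).
\end{equation}
\end{Lem}

\begin{proof}
Let $\eta$ be the contraction of $dx$ with $\sum a_j\partial_j$. It has
degree $k-r$, and $d\eta=(\dv a)\,dx$,
$dF\land\eta=(a\cdot\nabla F)\,dx$. Computing $d(F\eta)$, we get
\[
  \cl{a\cdot\nabla F}=t\,\cl{\dv a}-\cl{F\dv a}.
\]
Next, multiply Cartan's formula $(k-r)\eta=\ix d\eta+d\ix\eta$ by $dF$.
We have $dF\land\ix d\eta=(XF)\,d\eta$, while $dF\land d\ix\eta$ has
the primitive $-dF\land\ix\eta$, which is zero in $\boldsymbol P$. Hence
\[
  (k-r)\cl{a\cdot\nabla F}=\cl{(XF)\dv a}.
\]
Adding $r$ times the first identity to the second gives \eqref{euler}.
\end{proof}

\subsection{The estimate}

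\begin{Thm}\label{thm:exp}
In the symmetric case
\[
  N_k\le r^2k\,(AM+2)^{\max(0,\,k-n-r+2)},\qquad A=\binom{r+n-1}{n}.
\]
For arbitrary weights $N_k\le(k/w)(3mrM/w)^{k/w'}$, where
$w=\min w_j$ and $w'=\min\deg\la_s$.
\end{Thm}

\begin{proof}
We divide a monomial $u$ as in \eqref{division} and apply
\eqref{euler} with $k=\deg(u\,dx)$. All terms on the right of
\eqref{euler} have smaller degree in $x$, so this is a recursion for
$\cl u$.

Consider the symmetric case and put $K=AM+2$. Let $\nu_e$ be the
largest value of $\sum\|p_i\|$ for the classes $\cl u$ of monomials of
degree $e+r-2$ (zero if this degree is negative). Monomials of degree
$\le r-2$ are basic, so $\nu_e\le1$ for $e\le0$. We claim that
$\nu_e\le r^2K^e$ for $e\ge1$.

The part $h_{r-j}$ of $h$ of degree $r-j$ in $x$ satisfies
\[
  \|h_{r-j}\|=\tbinom{r-j+n-1}{n-1},\qquad
  \|\partial_ih_{r-j}\|=\tbinom{r-j+n-1}{n}.
\]
It enters $\tilde h$ with the factor $j$, and $\|\dv a\|\le k\|a\|$.
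Its contribution to \eqref{euler} therefore has degree $(e-j)+r-2$ and
norm at most $j\binom{r-j+n}{n}\|a\|\le jA\|a\|$. The term with $t$
raises the bound for $j=r$ to $2r\|a\|$, which is still at most
$rA\|a\|$. So the coordinates of $\cl u$ have total norm at most
\[
  \sum|c_i|+A\|a\|\sum_{j=1}^rj\,\nu_{e-j}.
\]
The terms with $j\ge e$, if any, add up to at most $r^2\le er^2$. By
induction on $e$,
\[
  \sum_{j=1}^rj\,\nu_{e-j}\le r^2K^e\sum_{j\ge1}jK^{-j}
  =\frac{r^2K^{e+1}}{(K-1)^2}\le\frac{r^2K^e}{K-2}=\frac{r^2K^e}{AM}.
\]
Since $r^2K^e/M\ge1$ and $\sum|c_i|+\|a\|\le M$, the claim follows.
It remains to note that $\omega$ represents $\cl{d\omega/dx}$ and
$\|d\omega\|\le k\|\omega\|$.

For arbitrary weights, $\|\partial_jh\|\le mr/w$, $\|\tilde h\|\le mr$
and $\|\dv a\|\le k\|a\|/w$. Thus the right side of \eqref{euler} has
norm at most $3mr\|a\|/w$, and its degree in $x$ drops by at least
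$w'$. If $a\ne0$ then $k>r\ge w'$. Induction bounds the coordinates of
$\cl u$ by $(3mrM/w)^{k/w'}$, and $\|d\omega\|\le(k/w)\|\omega\|$.
\end{proof}

\section{The exact rate of growth}\label{sec:rate}

\subsection{Two radii}
Let $\D$ be the closed unit polydisk in the space of $z=(t,\la)$. In
the symmetric case, for a linear form $\ell(x)$ put
\[
  f_{z,\ell}=f+\sum_{j=1}^r\ell^jh_{r-j}-t\ell^r .
\]
This form of degree $r$ defines the section of the projective closure
$\overline V_z$ by the hyperplane $\{x_0=\ell(x)\}$, where $x_0$ is the
homogenizing variable. It is degenerate exactly when this hyperplane is
tangent to $\overline V_z$ or contains a singular point of it. Define
\[
  \delta(f)=\min\{\|\ell\|: f_{z,\ell}\text{ is degenerate for some }
  z\in\D\},\qquad \gamma(f)=\max\bigl(1,1/\delta(f)\bigr).
\]
The set is nonempty by the proof of Proposition~\ref{prop:dist} below.
By compactness of $\D$, the function $\delta$ is positive and lower
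semicontinuous. Note that $1/\|\ell\|$ is the distance from the origin
to $\{\ell=1\}$ in the norm $\max|x_j|$.

\begin{Thm}\label{thm:main}
In the symmetric case with $r\ge3$ there is $b=b(n,r)$ such that, for
every nondegenerate $f$ and every $k\ge n$,
\[
  T^{-b}\gamma(f)^k\le N_k\le T^b\gamma(f)^k,\qquad T=k+\|f\|+M(f).
\]
\end{Thm}

For arbitrary weights let $B_R=\{x:|x_j|<R^{w_j}\text{ for all }j\}$.
Let $R(f)$ be the infimum of those $R>1$ for which
$H_{n-1}(V_z\cap B_R,\C)\to H_{n-1}(V_z,\C)$ is onto whenever $z\in\D$
and $V_z$ is smooth.

\begin{Thm}\label{thm:weights}
For arbitrary weights, $\limsup_{k\to\infty}N_k^{1/k}=R(f)$. Moreover,
$N_k\le T^bR(f)^k$, where $b$ depends only on $r$ and the weights.
\end{Thm}

In this section $b$ and $C$ denote constants that depend only on $r$
and the weights and may change from line to line. There are finitely
many possible monomial bases, so we fix one.

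\subsection{Polynomial bounds}
Let $\U$ be the set of nondegenerate $u$ of degree $r$ for which
$\f_1,\dots,\f_l$ is a basis modulo the gradient ideal. Put
\[
  \K_T=\{u\in\U:\|u\|+M(u)\le T\}.
\]
Let $d_0=\max\deg\f_i$. A monomial of degree $>d_0$ is a multiple of
one with degree in $(d_0,d_0+\max w_j]$, and the latter is divided
without remainder. So both membership in $\U$ and the value $M(u)$ are
decided by dividing finitely many monomials. Hence $\U$ is Zariski
open, and $M$ is semialgebraic and locally bounded on $\U$. Divisions
with bounded norms pass to the limit, and $l$ depends only on $r$ and
the weights. Hence $\K_T$ is compact.

\begin{Lem}\label{lem:poly}
Let $T\ge2$ and $u\in\K_T$. Below, $b$ depends also on the fixed
objects.

\textup{(i)} A fixed locally bounded semialgebraic function $\psi$ on
$\U\times(0,1]$ satisfies $|\psi(u,1/T)|\le T^b$.

\textup{(ii)} Consider the family $\{u=1\}\subset\C^n$ or, in the
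symmetric case, the family $W_u=\mathbb P^{n-1}\smallsetminus\{u=0\}$.
Integer bases of $(n-1)$-cycles in the fibers can be chosen so that the
periods of any fixed algebraic family of forms are at most $T^b$. For
forms giving a cohomology basis for all $u\in\U$, the same holds for
the inverse period matrix. These bounds persist under continuation
along semialgebraic paths of bounded complexity in $\K_T$.
\end{Lem}

\begin{proof}
(i) The supremum of $|\psi(\cdot,1/T)|$ on $\K_T$ is a locally bounded
semialgebraic function of $T$, so it grows at most polynomially
\cite{BCR}.

(ii) Triangulate a compactification of $\U$ compatibly with the
boundary, and choose a flat integer basis over each open simplex in
$\U$. By regularity of the Gauss--Manin connection and of its dual
\cite[II.4, II.7]{De1}, the periods and the inverse matrix are bounded
on each simplex by a power of the reciprocal distance to the boundary
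of $\U$. Now apply (i). A path of bounded complexity changes simplices
a bounded number of times, and the transition matrices come from a
finite set.
\end{proof}

\subsection{Cycles in a polydisk: proof of Theorem~\ref{thm:weights}}
Let $R>\limsup N_k^{1/k}$, and let $\sigma$ be a cycle on a smooth
$V_z$ with $z\in\D$. By \eqref{dec}, the periods over $\sigma$ of
monomial forms of degree $j$ are $O(N_j)$. By the Cauchy inequalities,
$\int_\sigma$ extends continuously to holomorphic $(n-1)$-forms on
$B_R$. Since polynomials are dense, the extension kills exact forms and
multiples of $F-t$ and of $dF$.

By Cartan's Theorem~B, the quotient by these forms is
$H^{n-1}(V_z\cap B_R,\C)$. So some complex cycle in $V_z\cap B_R$ has
the same periods of polynomial forms as $\sigma$, and is therefore
homologous to $\sigma$ in $V_z$. Thus $R(f)\le\limsup N_k^{1/k}$. In
particular $R(f)\le T^b$, by Theorem~\ref{thm:exp}.

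Conversely, let $R(f)<R\le2R(f)$. After the rescaling
$x_j\mapsto R^{w_j}x_j$, the sets $V_z\cap\overline B_R$ belong to one
semialgebraic family of compact subsets of the closed unit polydisk. By
Hardt's triviality theorem and triangulation \cite{BCR}, their integer
homology is generated by cycles made of boundedly many semialgebraic
simplices of bounded complexity. By the Cauchy--Crofton formula these
cycles have bounded volume \cite{YC}.

Hence each smooth $V_z$ with $z\in\D$ carries $l$ independent integer
cycles on which every monomial form of degree $j$ has periods at most
$CR^j$. The determinant of the periods of the $\omega_i$ over these
cycles is a nonzero integer multiple of $\det\Pi$. Put $D=(\det\Pi)^2$
and $L=\sum\deg\omega_i$. For a monomial form $\omega$ of degree
$\le k$, Cramer's rule gives
\begin{equation}\label{cramer}
  |D(z)|\le CR^{2L},\qquad |p_i(z)^2D(z)|\le CR^{2k+2L}.
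\end{equation}

The function $D$ is single-valued, holomorphic off the discriminant and
quasihomogeneous of degree $2L$. By the first inequality it is a
polynomial, and so \eqref{cramer} holds on all of $\D$. At $z_0=(1,0)$
we have $V_{z_0}=\{f=1\}$, so $|D(z_0)|\ge T^{-b}$ by
Lemma~\ref{lem:poly}(ii).

The ordinary degree of $p_i$ is at most $k'=\lceil k/w'\rceil$. Join a
point where $|p_i|$ attains its maximum on $\D$ to $z_0$ by a segment.
By Markov's inequality, $|p_i|\ge\frac12\max_\D|p_i|$ on the initial
fraction $1/(4k'^2)$ of this segment. By Chebyshev's inequality,
$|D|\ge(16k'^2)^{-2L/w'}|D(z_0)|$ at some point of that part. At this
point \eqref{cramer} yields $\max_\D|p_i|\le T^bR^k$.

Finally, $p_i$ has at most $(k'+1)^{m+1}$ coefficients, each bounded by
this maximum. Letting $R\to R(f)$, we obtain $N_k\le T^bR(f)^k$. \qed

\subsection{Tangent hyperplanes: beginning of the proof of
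Theorem~\ref{thm:main}}
For the upper bound it suffices to show that $R(f)\le\gamma$. Let
$R>\gamma$ and $z\in\D$, with $V_z$ smooth. A tangent hyperplane of
$V_z$ either contains the origin or is $\{\ell=1\}$ with
$\|\ell\|\ge\delta$. In both cases it meets $B_R$.

As $B_R$ is open and convex, a partition of unity gives a smooth map
$y\colon V_z\to B_R$ with $y(x)-x\in T_xV_z$. The solutions of
$\dot x=y(x)-x$ stay on $V_z$ and satisfy
\[
  \max_j|x_j(\tau)|\le R+e^{-\tau}\max_j|x_j(0)| .
\]
So this flow exists for all $\tau>0$ and moves every cycle into
$B_{R'}$, for any $R'>R$.

\subsection{Periods at infinity: end of the proof of
Theorem~\ref{thm:main}}
Since $N_k\ge1$, we may assume that $\delta<1$. We shall see that $N_k$
controls the Taylor coefficients of a period matrix which ramifies at
distance about $\delta$ from the origin. If $N_k$ were too small, this
matrix would be close to a polynomial and could not ramify.

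The variety $W_u$ is the quotient of $\{u=1\}$ by the $r$-th roots of
unity. Therefore, for $u\in\U$, the forms
\begin{equation}\label{griffiths}
  u^{-q}\,\ix\mu_i,\qquad q=\deg\mu_i/r\in\Z,
\end{equation}
are a basis of $H^{n-1}(W_u,\C)$ (Griffiths' basis \cite{Gri}). Let
$Y(u)$ be their period matrix over the cycles of
Lemma~\ref{lem:poly}(ii).

The monodromy of $W_u$ over the space of all nondegenerate forms is
nontrivial. Indeed, for $r\ge3$ the interval $[n,n(r-1)]$ contains a
multiple of $r$. So for $u=\sum x_j^r$ there is a form
\eqref{griffiths} with $\mu_i=x^\alpha dx$ and all $\alpha_j\le r-2$.
The loop $e^{i\theta}x_1^r+x_2^r+\dots+x_n^r$ multiplies its class by
$e^{\pm2\pi i(\alpha_1+1)/r}\ne1$. The discriminant hypersurface
$\{\Disc u=0\}$ is irreducible, so its meridians are conjugate and
generate the fundamental group of its complement. Hence \emph{every
meridian acts by an integer matrix $S\ne\id$}.

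\begin{Lem}\label{lem:loop}
There exist $z\in\D$, a linear form $\ell$ with $\|\ell\|=1$, and a
triangular contour $\Gamma$ in the disk $|\e|<(1+1/T)\delta$ with a
vertex at $0$, with the following properties. Put
$u_\e=f_{z,\e\ell}$. Then $\Gamma$ surrounds exactly one root of
$\Disc u_\e$, counted with multiplicity, and $u_\e\in\K_{T^b}$ for
$\e\in\Gamma$.
\end{Lem}

\begin{proof}
For $\eta\in(0,1]$ call $(z,\ell,\Gamma)$ admissible if it has these
properties with $1/T$ replaced by $\eta$ and $\K_{T^b}$ by $\U$.

Admissible triples exist for all $f\in\U$. Start with $z,\ell$ such
that $\Disc u_\delta=0$. The hyperplanes $\{x_0=\e\ell\}$ form a line
in the dual space through the point $\{x_0=0\}$, which is not on the
dual variety of $\overline V_z$. After a small change of $z\in\D$ and
$\ell$, the hypersurface $\overline V_z$ is smooth and this line is a
Lefschetz pencil \cite{La}. Then all roots of $\Disc u_\e$ are simple,
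and one of them still lies in the disk $|\e|<(1+\eta)\delta$. Take a
thin triangle around the segment from $0$ to a root of least modulus,
with sides avoiding the finitely many $\e$ for which $u_\e\notin\U$.

Let $\psi(f,\eta)$ be the infimum of
$\max_{\e\in\Gamma}(\|u_\e\|+M(u_\e))$ over admissible triples. This
function is semialgebraic. It is locally bounded, because an admissible
triple remains admissible for nearby $(f,\eta)$, by the lower
semicontinuity of $\delta$. Now apply Lemma~\ref{lem:poly}(i).
\end{proof}

Fix such a triple. Note that $u_0=f$, and write
$Y(u_\e)=\sum_jY_j\e^j$ near $\e=0$.

\begin{Lem}\label{lem:taylor}
For $j\le k$ we have $\|Y_j\|\le T^bN_{k+d_1}$, where $d_1=n(r-1)$.
\end{Lem}

\begin{proof}
Let $\sigma$ be a basic cycle in $W_f$, and $\hat\sigma$ its preimage
in a large sphere in $\C^n$. For a homogeneous rational $n$-form
$\beta$ with poles on $\{f=0\}$, the integral $\int_{\hat\sigma}\beta$
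is $2\pi i\int_\sigma\ix\beta$ if $\deg\beta=0$, and is zero otherwise.

On $\hat\sigma$ we expand $(F-t)^{-q}=\sum_{j\ge0}G_j$, with $G_j$
homogeneous of degree $-rq-j$. Then $u_\e^{-q}=\sum\e^j\ell^jG_j$.
Hence the entry of $Y_j$ that corresponds to $\sigma$ and the form
\eqref{griffiths} equals
\[
  \frac1{2\pi i}\int_{\hat\sigma}\frac{\ell^j\mu_i}{(F-t)^q}.
\]
Write $\ell^j\mu_i=d\omega$, with $\|\omega\|\le1$ and
$\deg\omega\le k+d_1$, and decompose $\omega$ as in \eqref{dec}. By
Stokes' formula and Taylor's formula for $p_a(\cdot,\la)$ at $t$,
\[
  \int_{\hat\sigma}\frac{d\omega}{(F-t)^q}
  =q\int_{\hat\sigma}\frac{dF\land\omega}{(F-t)^{q+1}}
  =q\sum_{a=1}^l\sum_{\nu=0}^q\frac{\partial_t^\nu p_a(z)}{\nu!}
  \int_{\hat\sigma}\frac{dF\land\omega_a}{(F-t)^{q+1-\nu}} .
\]
The omitted terms are exact. By the same expansion, the last integrals
are polynomials in $z$ of bounded degree, whose coefficients are
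periods over $\sigma$ of finitely many fixed algebraic families of
forms. So they are at most $T^b$. Finally,
$|\partial_t^\nu p_a(z)|\le(k+d_1)^\nu N_{k+d_1}$.
\end{proof}

The Gauss--Manin matrix in the basis \eqref{griffiths} is a regular
algebraic $1$-form on $\U$. Restricting it to the curve $u_\e$, we find
that $Y=Y(u_\e)$ satisfies
\[
  \Delta(\e)\,Y'=\Theta(\e)\,Y .
\]
Here the scalar $\Delta$ and the matrix $\Theta$ are polynomials of
degree $\le C$ and norm $\le T^b$. By Lemmas~\ref{lem:poly}
and~\ref{lem:loop}, $|\Delta|^{-1}\le T^b$ and $\|Y^{-1}\|\le T^b$
along $\Gamma$.

Let $P=\sum_{j\le k}Y_j\e^j$ and $E=\Delta P'-\Theta P$. The polynomial
$E$ is divisible by $\e^k$ and has degree $\le k+C$. On $\Gamma$ we
have $|\e|\le2$ and $|\e|^k\le3\delta^k$. So by Lemma~\ref{lem:taylor},
\[
  \|E(\e)\|\le T^bN_{k+d_1}\delta^k\qquad(\e\in\Gamma).
\]
Now $(Y^{-1}P)'=Y^{-1}E/\Delta$. At the start of $\Gamma$ we have
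$Y^{-1}P=\id$. The image of $\Gamma$ is a meridian, so at the end $Y$
has become $YS$ and $Y^{-1}P=S^{-1}$. As $S^{-1}-\id$ is a nonzero
integer matrix,
\[
  1\le\|S^{-1}-\id\|
  =\Bigl\|\int_\Gamma\frac{Y^{-1}E}{\Delta}\,d\e\Bigr\|
  \le T^bN_{k+d_1}\delta^k .
\]
Thus $N_{k+d_1}\ge T^{-b}\gamma^k$ for all $k\ge n$. Letting
$k\to\infty$ and using Theorem~\ref{thm:exp}, we get $\gamma\le AM+2$.
So the shift by $d_1$ can be absorbed into $T^b$, and the values
$k<n+d_1$ are covered by $N_k\ge1$. \qed

\section{The Picard--Fuchs system}\label{sec:pf}

Put $t=0$. Let $\Sigma\subset\C^m$ be the set of $\la$ for which
$\{F=0\}$ is singular, and let $\bd$ be the differential in $\la$. The
columns $I$ of $\Pi$ satisfy $\bd I=\Omega I$, where
$\Omega=\bd\Pi\cdot\Pi^{-1}$. Define a polynomial matrix $C_0=(c_{ij})$
by the division
\begin{equation}\label{C0}
  F\mu_i=dF\land\eta_i+\sum_jc_{ij}(\la)\mu_j .
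\end{equation}
By \cite[Theorem~2 and \S5]{Y} there are polynomial matrices $C_s$ with
\[
  \partial_{\la_s}(C_0I)=C_sI,\qquad s=1,\dots,m,
\]
and $g=\det C_0$ is a reduced equation of $\Sigma$, monic of degree $l$
in $\la_1$.

A rational $1$-form $\Omega$ is called \emph{logarithmic} if $g\Omega$
and $\bd g\land\Omega$ are polynomial, where $g$ is a reduced equation
of its polar hypersurface.

\begin{Thm}\label{thm:pf}
\textup{(i)} For arbitrary weights, $\Omega$ is logarithmic.

\textup{(ii)} In the symmetric case $\|C_s\|\le C(n,r)\,M^{n(r-2)+1}$
for $s=0,\dots,m$. For $r\ge3$ the exponent cannot be lowered.
\end{Thm}

Part (i) is the conjecture of \cite{Y}. Its proof uses the lifting of
logarithmic vector fields, a standard device for versal deformations
\cite{Sa,Lo}.

\begin{Thm}\label{thm:res}
\textup{(i)} Suppose that $\deg\omega_i/r\notin\frac12\Z$ for some $i$,
as in the symmetric case with $r\ge3$. Then the residue of $\Omega$
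along $\Sigma$ is unbounded near $\la=0$.

\textup{(ii)} Let $f=x_1^{2\kappa+1}+x_2^2$ with $\kappa\ge3$, and let
$G\in GL_l(\C(\la))$. If $\Omega_G=\bd G\cdot G^{-1}+G\Omega G^{-1}$ is
logarithmic, possibly with additional poles, then its residue along
$\Sigma$ is unbounded near $\la=0$.
\end{Thm}

\subsection{Poles and norms: proof of Theorem~\ref{thm:pf}}
(i) Let $Z=\{F=\partial_1F=\dots=\partial_nF=0\}\subset\C^n\times\C^m$.
These equations can be solved for $\la_1$ and the coefficients of
$x_1,\dots,x_n$ in $h$. So they generate a prime ideal, and
$Z\simeq\C^{m-1}$. The projection $Z\to\Sigma$ is finite and
birational. Differentiating $F=0$ on $Z$ shows that at the image of a
generic point $(x,\la)\in Z$ the tangent space of $\Sigma$ is
$\sum f_s(x)\,d\la_s=0$.

Let $\theta$ be a polynomial vector field on $\C^m$ tangent to
$\Sigma$. Then $\theta F$ vanishes on $Z$, so
$\theta F+a\cdot\nabla F\in(F)$ for some polynomial vector $a(x,\la)$.
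The field $\theta+\sum a_j\partial_j$ is tangent to $\{F=0\}$, and its
flow transports cycles. Hence $\theta I_i$ is the integral of the
contraction of $\mu_i$ with $a$. This form is polynomial, so
$\Omega(\theta)$ is polynomial by \eqref{dec}. It remains to take for
$\theta$ the fields $g\,\partial_{\la_s}$ and
$g_{\la_s}\partial_{\la_{s'}}-g_{\la_{s'}}\partial_{\la_s}$.

(ii) Let $\rho=n(r-2)=\max\deg\f_i$. We have
\[
  rF\mu_i=dF\land\ix\mu_i+\tilde h\mu_i ,
\]
and $\tilde h\f_i$ has degree $\le\rho+r-1$ in $x$. Divide it by
\eqref{division}, write $a\cdot\nabla f=a\cdot\nabla F-a\cdot\nabla h$,
and repeat with $-a\cdot\nabla h$. Each step lowers the degree in $x$
and multiplies the norm by $O(M)$, with constants depending on $n,r$.
After $\rho+1$ steps only basic monomials remain. Thus
$\|C_0\|=O(M^{\rho+1})$, and $\eta_i=\sum_{q=0}^{\rho+1}\eta_i^{(q)}$,
where $\eta_i^{(q)}$ has norm $O(M^q)$ and degree $\le\rho+n-q$ in $x$.

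The Gelfand--Leray formula $\partial_{\la_s}I_j=-\int f_s\,\mu_j/dF$
and \eqref{C0} give
\[
  \sum_jc_{ij}\,\partial_{\la_s}I_j=\int f_s\eta_i .
\]
So the $i$-th row of $C_s-\partial_{\la_s}C_0$ consists of the
coordinates of $f_s\eta_i$ at $t=0$. By Theorem~\ref{thm:exp}, the
coordinates of $f_s\eta_i^{(q)}$ are $O(M^q\cdot M^{\rho+1-q})$. This
proves the bound.

For sharpness take $f=-\e\sum x_j^r$ with $0<\e\le1/r$, so that
$M=1/(r\e)$. Modulo the gradient ideal of $F$ we have
$rF\equiv\tilde h$ and $x_j^{r-1}\equiv M\partial_jh$. All coefficients
here are positive, so no cancellation occurs in the reduction.

The polynomial $\tilde h\prod x_j^{r-2}$ has a term with
$x_1^{r-1}\prod x_j^{r-2}$. Follow this term as follows, for
$j=1,\dots,n$ in turn. Replace $x_j^{r-1}$ by $x_j^{r-2}$ as long as
the exponent of $x_j$ exceeds $r-1$. Then replace $x_j^{r-1}$ by
$x_{j+1}^{r-2}$ (by $x_n^{r-2}$ if $j=n$). Since $2r-4\ge r-1$, the
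process continues down to $x_n^{r-2}$. It takes $\rho+1$ steps, each
contributing a factor at least $M$. Hence $\|C_0\|\ge M^{\rho+1}/r$.
\qed

\subsection{Residues: beginning of the proof of Theorem~\ref{thm:res}}
We prove (i) for any logarithmic $\Omega_G$ such that $G$ and $G^{-1}$
are regular off $\Sigma$.

Suppose that the residue $\mathcal R$ is bounded near $\la=0$. It is a
rational function on the smooth variety $Z$, so it is regular at the
only point of $Z$ over $\la=0$. Hence $\mathcal R$ tends to a matrix
$\mathcal R_0$ as $\la\to0$. At a generic point of $\Sigma$ the matrix
$\exp2\pi i\mathcal R$ has the spectrum of a Picard--Lefschetz
transformation, which lies in $\{\pm1\}$. So the spectrum of
$\mathcal R_0$ lies in $\frac12\Z$.

Let $\la'=(\la_2,\dots,\la_m)$. Divide the polynomial matrix
$g\,\Omega_G(\partial_{\la_1})$ by $g$ with remainder in $\la_1$. For
generic $\la'$ the roots $t_j$ of $g(\cdot,\la')$ are simple, and
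\[
  \Omega_G(\partial_{\la_1})
  =\sum_{j=1}^l\frac{\mathcal R(t_j,\la')}{\la_1-t_j}+E(\la),
\]
where $E$ is polynomial in all the variables. Let $\la'\to0$. On the
$\la_1$-axis we obtain a Fuchsian point with residue $l\mathcal R_0$,
so the monodromy there has eigenvalues $\pm1$. But on this axis the
$i$-th row of $\Pi$ is proportional to $\la_1^{\deg\omega_i/r}$. So the
eigenvalues are $\exp(2\pi i\deg\omega_i/r)$, a contradiction.

\subsection{Additional poles: end of the proof of Theorem~\ref{thm:res}}
Now let $f=x_1^{2\kappa+1}+x_2^2$ with $\kappa\ge3$. Completing the
square identifies $\{F=0\}$ with a curve $y^2=Q(x)$ of genus $\kappa$
with one point at infinity. Off $\Sigma$, the $2\kappa+1$ roots $\xi$
of $Q$ are part of a local coordinate system on $\C^m$.

\begin{Lem}\label{lem:irr}
Let $S\ne\Sigma$ be an irreducible hypersurface in $\C^m$. The local
system $H^1(\{F=0\},\C)$ is irreducible on every nonempty smooth
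Zariski open subset of $S\smallsetminus\Sigma$.
\end{Lem}

\begin{proof}
Let $\alpha=a\,dx/y$ and $\alpha'=a'\,dx/y$ be holomorphic
differentials, so that $\deg a,\deg a'<\kappa$. A residue computation
at the branch points (Rauch's formula) gives the intersection pairing
\[
  (\nabla\alpha,\alpha')=c\sum_\xi\frac{a(\xi)a'(\xi)}{Q'(\xi)}\,\bd\xi,
  \qquad c\ne0 .
\]
This covector is an injective linear function of the product $aa'$.

By Deligne's theorem \cite[1.13]{De2}, a polarized variation of Hodge
structure on a smooth quasiprojective base is a direct sum of
irreducible complex local systems compatible with the Hodge
decomposition. So if our system is reducible, it is the sum of two
nonzero flat subbundles with Hodge numbers $(p,q)$ and
$(\kappa-p,\kappa-q)$.

The first subbundle contains $p$ independent holomorphic differentials
$\alpha$, and its orthogonal complement contains $\kappa-q$ independent
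holomorphic differentials $\alpha'$. For these, $(\nabla\alpha,\alpha')$
is conormal to $S$. Thus all the products $aa'$ are proportional, which
forces $p(\kappa-q)\le1$. Likewise $(\kappa-p)q\le1$. For $\kappa\ge3$
the only solutions are $(0,0)$ and $(\kappa,\kappa)$, a contradiction.
\end{proof}

Let $\Omega_G$ be logarithmic, and let $S=\{\phi=0\}\ne\Sigma$ with
$\phi$ irreducible. Let $j$ be the least order along $S$ of the entries
of $G$. The matrix $\Phi=\phi^{-j}G\Pi$ is holomorphic and nonzero at
generic points of $S$. It satisfies
\[
  \bd\Phi=(\Omega_G-j\,\bd\phi/\phi)\,\Phi ,
\]
and this logarithmic form is holomorphic on vector fields tangent to
$S$. Therefore $\ker\Phi$ is a proper flat subbundle of the homology
over a Zariski open part of $S$. By Lemma~\ref{lem:irr} it is zero, so
$\phi^{-j}G$ is invertible at generic points of $S$.

Divide $G$ by the product of the finitely many factors $\phi^j\ne1$.
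Then $G$ and $G^{-1}$ become regular off $\Sigma$. The form $\Omega_G$
stays logarithmic, with the same residue along $\Sigma$. The basic form
with $\f_i=1$ has
$\deg\omega_i/r=\frac12+\frac1{2\kappa+1}\notin\frac12\Z$, so the
previous subsection applies. \qed

\section{Examples. Discussion}

In the first two subsections all weights are equal to $1$.

\subsection{Sharpness of Theorem~\ref{thm:exp}}
Let $f=\e\sum x_j^r$ with $0<\e\le1/r$, so that $M=1/(r\e)$. Set $t$
and all parameters to zero, except the coefficient $\la$ of
$x_1^{r-1}$. For $j\ge r-1$, formula \eqref{euler} becomes
\[
  \cl{x_1^j}=-M\la\Bigl(r-1+\frac{j-r+1}{j+n}\Bigr)\cl{x_1^{j-1}} .
\]
Hence $N_k\ge M^{k-n-r+2}$ for $k\ge n+r-2$, and the power of $M$
cannot be lowered.

Next take $t=0$, $h=-\sum_{|\alpha|=r-1}x^\alpha$ and
$\ell=\sum x_j/(nR)$, where $n\e R=\binom{r+n-2}{n-1}$. The symmetric
form $f+\ell h$ vanishes at $(1,\dots,1)$, and so it is singular there
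by the Euler identity. Thus
\[
  \gamma\ge R=\frac{r}{r+n-1}\,AM .
\]
For $r\ge3$, Theorem~\ref{thm:main} then shows that the base $AM+2$
cannot be replaced by anything smaller than this number.

\subsection{Degeneration of the principal part}
Let $\dist f$ be the distance from $f$ to the set of degenerate forms
of degree $r$.

\begin{Prop}\label{prop:dist}
$\displaystyle\frac1{(r+1)\dist f}\le\gamma(f)\le
\max\Bigl(1,\frac{m+1}{\dist f}\Bigr)$.
\end{Prop}

\begin{proof}
If $\|\ell\|\le1$ and $z\in\D$, then
$\|f_{z,\ell}-f\|\le(m+1)\|\ell\|$. This gives the second inequality.

For the first, let $f-u$ be singular at $y$, where $\|u\|=\dist f$. We
may assume that $y_1=1\ge|y_j|$ for all $j$. Put $c_j=\partial_ju(y)$
for $j\ge2$ and $c_1=u(y)-\sum_{j\ge2}c_jy_j$. Then
$|c_j|\le(r+1)\|u\|$ for all $j$, and $f-x_1^{r-1}\sum c_jx_j$ is
singular at $y$. This form equals $f_{z,\ell}$ with
$\ell=(r+1)\|u\|x_1$ and some $z\in\D$.
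\end{proof}

So for $\|f\|=1$ the rate of growth is, up to constants, the condition
number $1/\dist f$. The division modulus can be much larger. Let
\[
  f=x_1^r-\e^{r-1}x_1x_2^{r-1},\qquad r\ge3,\quad 0<\e<1 .
\]
The unique division of $x_2^{2r-3}$ shows that $M\ge\e^{2-2r}$. On the
other hand, $|\partial_1f|+|\partial_2f|\ge\e^r/4$ when
$\max|x_j|=1$. Hence $\dist f\ge\e^r/(4r)$ and $\gamma=O(\e^{-r})$.

\subsection{What remains}
The exponent $b$ in Theorems~\ref{thm:main} and~\ref{thm:weights} comes
from semialgebraic and regularity arguments, and we have not computed
it. For unequal weights, and for quadratic $f$, the matching lower
bound is proved only for the upper limit of $N_k^{1/k}$.
Theorem~\ref{thm:res} concerns gauges that are rational in all the
parameters. It says nothing about transformations chosen separately on
each line $\la'=\mathrm{const}$.

\end{document}
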